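\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The gravitational alpha and the uniformity of dark energy on small scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dark energy density in Planck units is $\alpha_g^2/8\pi$, where $\alpha_g\approx2\times10^{-61}$ has been called the gravitational fine structure constant. The density in this relation is a cosmological average, and it has been argued that such an average says essentially nothing about smaller scales. We show that it says a good deal, provided that dark energy is conserved and obeys the null energy condition. Let $w$ be the ratio of mean pressure to mean density. Then, however finely it is resolved, the energy momentum tensor agrees with that of a cosmological constant to relative accuracy $\delta$ outside a fraction $9(1+w)/2\delta$ of spacetime. The same holds for the local value of $\alpha_g^2$. If $d=-2-3w$ is positive, dark energy must fill at least a fraction $2d^2/(1+d)$ of spacetime. If the density is nonnegative, very dense clumps can hold at most a fraction $3(1+w)$ of the energy. No field equation, sound speed or small amplitude is assumed. An explicit example shows that the first two bounds are within a factor $3/2$ of the best possible, and that the threshold $w=-2/3$ and the limit $3(1+w)$ are exact. The bounds are proved for a periodic cell of flat spacetime and then extended, with an error estimate, to a statistically uniform cell of curved spacetime.
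\end{abstract}

\maketitle

\section{Introduction}

Our aim is to connect two questions about dark energy, one on the largest scale and one on the smallest. The first is how closely its mean pressure approaches minus its mean density, and cosmological observations address it. The second is whether it is smooth or lumpy when examined closely, and this is the concern of some laboratory searches. \cite{amp}

Adler noted that the ratio $\alpha_g$ of the Planck length to $1/\sqrt\Lambda$ resembles the fine structure constant of atomic physics, and that the dark energy density in Planck units is $\alpha_g^2/8\pi$. He stressed that this is known only for cosmological averages, and that the dark energy might be neither uniform nor steady on smaller scales. \cite{adler} We show that under the null energy condition the first question controls the second. The relation between density and $\alpha_g$ then holds locally, to a stated accuracy, outside a part of spacetime whose size is proportional to $1+w$.

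The clustering of dark energy has been studied for many particular scalar fields and fluids, where it is commonly suppressed as $w\rightarrow-1$, and it remains of current interest. \cite{models,trivedi} A static network of domain walls is the standard lumpy example, and has $w=-2/3$. \cite{walls} In mathematics, the almost-Schur lemma shows that a Riemannian metric with nonnegative Ricci curvature that is nearly Einstein in the mean square has nearly constant scalar curvature. \cite{schur} Cosmology does not supply a mean square, only a mean. The general theory of concentration in divergence-free fields does work with means, and it implies the threshold $w=-2/3$ in the limit of vanishing occupied volume. \cite{dpr,gr} We know of no earlier model-independent bound, in terms of the mean equation of state, on the volume or energy that inhomogeneities may take up.

Our method uses an obstacle decomposition that goes back to Br\'ezis and Strauss. \cite{bs} Ouyang, Spector and Stockdale recently introduced such decompositions into the study of Riesz transforms, and Ba\~nuelos, Hormozi and Volberg have applied them to second order operators. \cite{oss,bhv} We indicate below where these ideas enter.

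In section II we show that the density obeys an elliptic equation with no length scale in it. In section III we derive from this equation one basic inequality. In section IV we obtain the three bounds and evaluate them, and in section V we test them against an example. Section VI deals with curvature and interactions, and section VII contains a summary and the limitations of the results.

\section{Length scales}

Let $\bar\rho>0$ be the mean dark energy density, and let $\Lambda=8\pi G\bar\rho/c^4$ be the corresponding cosmological constant. In terms of the Planck length $L_P=\sqrt{G\hbar/c^3}$ and the Planck energy density $\rho_P=c^7/\hbar G^2$, Adler's relation is
\begin{equation}
\label{alpha}
\alpha_g^2=L_P^2\Lambda=8\pi\bar\rho/\rho_P,\qquad \alpha_g\approx2\times10^{-61}.
\end{equation}
If the actual density $\rho(x)$ varies from point to point, its local counterpart is
\begin{equation}
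\label{local}
\alpha_g^2(x)=8\pi\rho(x)/\rho_P .
\end{equation}
We wish to know how far (\ref{local}) can depart from (\ref{alpha}). From here on we set $c=1$.

Consider a spacetime cube whose side $L$ is large compared with the structure in the dark energy but small compared with the Hubble distance $L_H$. Until section VI we idealize this cell as flat, and take all fields to be periodic in the four coordinates. A bar or angle brackets will denote an average over the cell. Statements about points are understood to hold almost everywhere.

Write the energy momentum tensor of the dark energy as $T^{00}=\rho$, $T^{0i}=q_i$ and $T^{ij}=P_{ij}$. Let $p=P_{ii}/3$ and $w=\bar p/\bar\rho$. We take the components to be square integrable, but none of our bounds depends on their mean squares. We make two physical assumptions.

The first is conservation,
\begin{equation}
\label{cons}
\partial_t\rho+\partial_iq_i=0,\qquad \partial_tq_i+\partial_jP_{ij}=0 .
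\end{equation}
The second is the null energy condition, $T_{\mu\nu}k^\mu k^\nu\ge0$ for all null $k$. To express it we define the excess of the stress over that of a vacuum of the same density,
\begin{equation}
\label{S}
S_{ij}=P_{ij}+\rho\,\delta_{ij},\qquad s=S_{ii}=3(\rho+p),\qquad \bar s=3(1+w)\bar\rho .
\end{equation}
Taking $k=(1,\pm{\bf n})$ gives $S_{ij}n_in_j\ge2|{\bf q}\cdot{\bf n}|$ for every unit vector ${\bf n}$. Thus $S$ is positive semidefinite, and
\begin{equation}
\label{nec}
S\ge0,\qquad |{\bf q}|\le s/2 .
\end{equation}
Because of this positivity, fluctuations of $S$ cannot cancel in the average. A measurement of $w$ therefore limits the mean size of $S$.

Eliminating ${\bf q}$ from (\ref{cons}) gives $\partial_t^2\rho=\partial_i\partial_jP_{ij}$, or
\begin{equation}
\label{ell}
\Delta\rho=\partial_i\partial_jS_{ij},\qquad \Delta\equiv\partial_t^2+\nabla^2 .
\end{equation}
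The operator $\Delta$ is the four-dimensional Laplacian rather than the wave operator, because the pressure of a vacuum is negative. So $S$ determines the fluctuations of $\rho$ in time as well as in space.

Both sides of (\ref{ell}) have two derivatives, so the equation contains no length. Moreover, smoothing $T^{\mu\nu}$ with any nonnegative kernel of unit integral preserves (\ref{cons}), (\ref{nec}) and all averages. Our results thus hold at every resolution, and they apply after arbitrarily fine smoothing to thin walls, strings and particles.

\section{Energy scales}

At each point we define a lower and an upper energy density,
\begin{equation}
\label{DE}
D=\rho-s=-2\rho-3p,\qquad E=\rho+s/2 .
\end{equation}
They coincide for a vacuum. In general $D\le\rho\le E$, and since $0\le S\le s$ the eigenvalues of $-P$ also lie between $D$ and $E$. The quantity $D$ is positive exactly where $\rho>0$ and $p/\rho<-2/3$.

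Now choose two constant energy densities $a$ and $b$ with $b-a>3\bar s/2$, and write $z_+=\max(z,0)$. We shall prove that
\begin{equation}
\label{main}
\big\langle(D-a)_+(b-E)_+\big\rangle\ \ge\ (\bar D-a)(b-\bar E)-\bar s^2/2 .
\end{equation}
The function averaged on the left vanishes unless $a<D\le E<b$, and it never exceeds $(b-a)^2/4$. The right side contains only $\bar\rho$ and $w$. Thus (\ref{main}) says that a definite part of spacetime has its density and tensions between the two chosen levels.

Up to affine terms and normalization, the function on the left is Burkholder's weak type function, which has recently been shown to be quasiconvex for planar gradients. \cite{burk} Those results do not cover (\ref{ell}), and we prove (\ref{main}) directly. There are three steps: we level off the peaks of $S$, estimate the leveled field in the mean square, and compare it with the original.

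For the first step let $\lambda>\bar s$. We claim that there is a periodic field $U$ of symmetric $3\times3$ matrices, with square integrable second derivatives, such that $M=S+\Delta U$ and its trace $m$ satisfy
\begin{equation}
\label{level}
M\ge0,\qquad m\le\lambda,\qquad m=\lambda\ \ \text{wherever }U\ne0 .
\end{equation}
This is a form of the obstacle decomposition adapted to positive matrices. \cite{bs,oss,bhv}

To construct $U$, write $A\!:\!B=A_{ij}B_{ij}$ and $|A|^2=A\!:\!A$, and let $\|A\|$ be the operator norm. Let ${\cal K}$ be the convex set of matrices $M\ge0$ with trace at most $\lambda$, and put
\begin{equation}
N(U)=\max_{M\in{\cal K}}M\!:\!U=\lambda\,(\text{largest eigenvalue of }U)_+ .
\end{equation}
On periodic fields with square integrable first derivatives we minimize the convex functional
\begin{equation}
I(U)=\big\langle\tfrac12|\partial U|^2+N(U)-S\!:\!U\big\rangle ,
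\end{equation}
where $|\partial U|^2$ is the sum of the squares of all four derivatives.

Replacing $U$ by its positive part is a projection onto a convex set, so it does not increase $|\partial U|$. It leaves $N(U)$ unchanged, and it does not decrease $S\!:\!U$ since $S\ge0$. It is therefore enough to minimize over $U\ge0$. For such fields $\langle N(U)\rangle\ge\lambda\|\bar U\|$ and $\bar S\!:\!\bar U\le\bar s\|\bar U\|$. The Poincar\'e inequality then gives
\begin{equation}
I(U)\ge\tfrac12\langle|\partial U|^2\rangle-C\langle|\partial U|^2\rangle^{1/2}+(\lambda-\bar s)\|\bar U\|
\end{equation}
for a constant $C$ independent of $U$. Hence $I$ is coercive on the fields $U\ge0$. It has a minimizer $U\ge0$, which is also a minimizer among all fields.

Compare $U$ with $U+\tau V$ as $\tau\rightarrow0^+$, using $N(U+\tau V)\le N(U)+\tau N(V)$. The result is
\begin{equation}
\langle S\!:\!V-\partial U\!:\!\partial V\rangle\le\langle N(V)\rangle\le\lambda\langle|V|\rangle
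\end{equation}
for every $V$. So the distribution $M=S+\Delta U$ is a bounded function, and $\langle M\!:\!V\rangle\le\langle N(V)\rangle$ shows that its values lie in ${\cal K}$. Since $\Delta U$ is square integrable, so are all second derivatives of $U$.

Next compare $U$ with $(1\pm\tau)U$, which gives $\langle M\!:\!U\rangle=\langle N(U)\rangle$. At each point $M\!:\!U\le m\|U\|\le\lambda\|U\|=N(U)$. Equality of the averages forces $m=\lambda$ wherever $U\ne0$, and this proves (\ref{level}).

We define a leveled density to go with $M$,
\begin{equation}
\label{prime}
\rho'=\rho+\partial_i\partial_jU_{ij},\qquad\text{so that}\qquad \Delta\rho'=\partial_i\partial_jM_{ij}.
\end{equation}
The pairs $(\rho',M)$ and $(\rho,S)$ have the same averages. A Sobolev function has zero gradient almost everywhere on its zero set. \cite{gt} Applying this twice, we see that $\rho'=\rho$ and $M=S$ wherever $U=0$.

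The second step is in the spirit of Tartar's use of quadratic forms for composite materials. \cite{tartar} The useful variable is
\begin{equation}
Y=\rho-s/4=(\rho-3p)/4,\qquad Y'=\rho'-m/4 ,
\end{equation}
so that $Y$ is a multiple of the Lorentz invariant trace of $T^{\mu\nu}$. Let $M^\circ$ be the traceless part of $M$, and consider a nonconstant Fourier mode with frequency $\omega$ and wave vector $k{\bf n}$. From (\ref{prime}) its amplitudes obey
\begin{equation}
\hat Y'=\Big(\frac\gamma3-\frac14\Big)\hat m+\gamma z,\qquad \gamma=\frac{k^2}{k^2+\omega^2},\qquad z=\hat M^\circ_{ij}n_in_j .
\end{equation}
The matrix $n_in_j-\delta_{ij}/3$ has squared norm $2/3$, so $|z|^2\le\frac23|\hat M^\circ|^2$.

Since $|\hat Y'|^2$ is convex in $\gamma$, we need only examine $\gamma=0$ and $\gamma=1$. At $\gamma=0$ it equals $|\hat m|^2/16$. At $\gamma=1$ the Schwarz inequality gives
\begin{equation}
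\Big|\frac{\hat m}{12}+z\Big|^2\le\Big(\frac19+\frac89\Big)\Big(\frac{|\hat m|^2}{16}+\frac98|z|^2\Big).
\end{equation}
Every mode therefore satisfies
\begin{equation}
\label{mode}
|\hat Y'|^2\le\tfrac1{16}|\hat m|^2+\tfrac34|\hat M^\circ|^2 .
\end{equation}
We sum over the nonconstant modes and use $|M^\circ|^2\le\frac23m^2$, which holds at each point because $M\ge0$. This gives
\begin{equation}
\label{var}
\langle(Y'-\bar Y)^2\rangle\le\tfrac1{16}\big(\langle m^2\rangle-\bar s^2\big)+\tfrac34\langle|M^\circ|^2\rangle\le\tfrac9{16}\langle m^2\rangle-\tfrac1{16}\bar s^2 .
\end{equation}

For the third step put $y=(a+b)/2$ and $h=(b-a)/2$. We choose $\lambda=4h/3$, which exceeds $\bar s$ by our condition on $b-a$. With $D'=\rho'-m$ and $E'=\rho'+m/2$ we have the identity
\begin{equation}
\label{prod}
(D'-a)(b-E')=(h-\tfrac34m)^2-(Y'-y)^2 .
\end{equation}
Where $U\ne0$ we have $m=4h/3$, so (\ref{prod}) is not positive. Where $U=0$ the primes may be dropped. There the two factors on the left have the sum $2h-3m/2\ge0$, so they are not both negative. In either case (\ref{prod}) is at most $(D-a)_+(b-E)_+$.

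Averaging and using (\ref{var}), we find
\begin{align}
\big\langle(D-a)_+(b-E)_+\big\rangle&\ge h^2-\tfrac32h\bar s+\tfrac9{16}\langle m^2\rangle-\langle(Y'-\bar Y)^2\rangle-(\bar Y-y)^2\nonumber\\
&\ge(h-\tfrac34\bar s)^2-(\bar Y-y)^2-\tfrac12\bar s^2 .
\end{align}
The unknown mean square $\langle m^2\rangle$ has canceled. By the identity (\ref{prod}), applied to the averages, the last line is the right side of (\ref{main}). This completes the proof.

\section{Volume and energy fractions}

Three choices of the levels $a$ and $b$ give three physical bounds. In this section we use $\bar\rho$ as the unit of energy density, so $\bar s=3(1+w)$.

The first bound concerns uniformity. For $\delta>0$ let $f_\delta$ be the fraction of spacetime in which $|\rho-1|$, $|{\bf q}|$ or $\|P+{\bf 1}\|$ is at least $\delta$, where ${\bf 1}$ is the unit matrix. This is the region in which the dark energy differs by $\delta$ or more from a cosmological constant. Then
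\begin{equation}
\label{A}
f_\delta\le\frac{9(1+w)}{2\delta}.
\end{equation}
In particular $|\alpha_g^2(x)/\alpha_g^2-1|<\delta$ outside this fraction of spacetime.

To obtain (\ref{A}) take $a=1-\delta$ and $b=1+\delta$. We may suppose $\delta>3\bar s/2$, since otherwise there is nothing to prove. The right side of (\ref{main}) is
\begin{equation}
(\delta-\bar s)(\delta-\bar s/2)-\bar s^2/2=\delta^2-\tfrac32\delta\bar s .
\end{equation}
The left side is at most $\delta^2$ times the fraction of spacetime in which $1-\delta<D\le E<1+\delta$. That fraction is therefore at least $1-3\bar s/2\delta$. At all such points $\rho$ and the eigenvalues of $-P$ are within $\delta$ of unity, and $|{\bf q}|\le s/2=(E-D)/3<\delta$. This proves (\ref{A}).

We note that, once (\ref{mode}) is known, the infinite space version of (\ref{A}) for the density alone can also be deduced from Theorem 3.7 of Ba\~nuelos, Hormozi and Volberg, using the norm given by the right side of (\ref{mode}). \cite{bhv} The next two bounds rely on the mean value terms in (\ref{main}).

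The second bound concerns empty space. Suppose that
\begin{equation}
d=\bar D=1-3(1+w)=-2-3w
\end{equation}
is positive, and let $\phi$ be the fraction of spacetime in which $D>0$. This is the region where dark energy is present and has $p/\rho<-2/3$. Then
\begin{equation}
\label{B}
\phi\ \ge\ \phi_0=\frac{2d^2}{1+d}.
\end{equation}
To see this take $a=0$, for which (\ref{main}) becomes
\begin{equation}
\label{zero}
\langle D_+(b-E)_+\rangle\ge bd-(1+d)/2 .
\end{equation}
The left side is at most $\phi b^2/4$. The choice $b=(1+d)/d$ is allowed, since $b\ge2$ and $\bar s<1$, and it gives (\ref{B}).

The third bound concerns clumps. Here we assume also that $\rho\ge0$. For $K>1$ let $F_K$ be the fraction of the total energy that lies at densities $\rho\ge K$. Then
\begin{equation}
\label{C}
F_K\le3(1+w)\Big[1+\frac{3K}{2(K-1)^2}\Big].
\end{equation}
We may suppose $3(1+w)<1$. Take $b=K+1/K>2$ in (\ref{zero}), and define
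\begin{equation}
g(\rho)=1+(b-2)\rho-\rho(b-\rho)_+ .
\end{equation}
This equals $(\rho-1)^2$ for $\rho\le b$ and $1+(b-2)\rho$ for $\rho>b$. It is therefore nonnegative, and it is at least $(b-2)\rho$ when $\rho\ge K$. Since $D_+(b-E)_+\le\rho(b-\rho)_+$, we find from (\ref{zero}) that
\begin{equation}
(b-2)F_K\le\langle g\rangle\le b-1-bd+(1+d)/2=(1-d)(b-\tfrac12).
\end{equation}
This is (\ref{C}), because $b-2=(K-1)^2/K$.

For a numerical illustration we use the Planck collaboration's combined fit for a constant equation of state, $w=-1.03\pm0.03$, and take $1+w\le0.03$. \cite{planck} The three bounds give
\begin{equation}
\label{num}
f_{1/2}\le0.27,\qquad f_1\le0.135,\qquad \phi\ge0.86,\qquad F_{10}\le0.11 .
\end{equation}
Thus the local $\alpha_g$ lies between $0.70$ and $1.23$ times its cosmological value in at least 73 percent of spacetime. Voids occupy no more than 14 percent, and clumps of ten or more times the mean density hold no more than 11 percent of the energy. These figures are the same whether the resolution is a parsec or a micron.

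\section{A network of slabs}

A static example shows how little the bounds can be improved. Let $\eta$ be a periodic function of one variable that is zero on a fraction $v<1$ of its period and one on the rest, and put $\eta_i=\eta(x_i)$. Take ${\bf q}=0$ and
\begin{align}
\label{slab}
\rho&=\rho_0\max(\eta_1,\eta_2,\eta_3),\nonumber\\
P&=-\rho_0\,{\rm diag}\big[\max(\eta_2,\eta_3),\ \max(\eta_1,\eta_3),\ \max(\eta_1,\eta_2)\big],
\end{align}
with $\rho_0>0$. This tensor is conserved, since each diagonal stress is independent of its own coordinate. It obeys the dominant energy condition, and its mean stress is isotropic.

It describes three perpendicular families of slabs with empty cubes between them. Inside a single slab the stress is that of a domain wall, and $D=0$. Where two or three slabs cross it is that of a vacuum, and $D=\rho_0$. The occupied fraction $r$ and the other averages are
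\begin{equation}
r=1-v^3,\qquad \phi=(1-v)^2(1+2v),\qquad d=\frac\phi r,\qquad w=-\frac{1+v}{1+v+v^2}.
\end{equation}
As $v$ goes from 0 to 1, $w$ takes every value in the range $-1\le w<-2/3$.

The ratio of the actual filling fraction to the bound (\ref{B}) is
\begin{equation}
\frac\phi{\phi_0}=\frac12\Big(\frac{r^2}\phi+r\Big)=\frac32-\frac{(1-v)(1+3v-v^3)}{2(1+2v)}\le\frac32 .
\end{equation}
For the complementary fraction we use $\phi\le d$ and find
\begin{equation}
1-\phi_0=(1-d)\,\frac{1+2d}{1+d}\le\frac32(1-\phi).
\end{equation}
So for every $w$ in this range, (\ref{B}) gives both the least filled fraction and the greatest unfilled fraction to within a factor $3/2$. In particular the quadratic dependence on $d$ near the threshold is correct.

To test the other two bounds, let the slabs become thin, $v\rightarrow1$, while their mean density $\rho_0r=u\bar\rho$ stays fixed, with $0<u<1$. Add a uniform vacuum of density $(1-u)\bar\rho$. In the limit $3(1+w)=u$, and the density outside the slabs is below the mean by the fraction $u$. Hence $f_u\rightarrow1$, and the coefficient $9/2$ in (\ref{A}) cannot be replaced by anything less than 3. Also $F_K\rightarrow u=3(1+w)$ for every $K>1$, so (\ref{C}) is exact as $K\rightarrow\infty$.

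Finally, (\ref{slab}) remains conserved if $P$ is multiplied by a constant. With a factor less than one the energy conditions still hold, and we obtain any $w$ from $-2/3$ to 0 with arbitrarily small occupied volume. The threshold in (\ref{B}) is therefore exact. With a suitable factor greater than one we obtain $w=-1$ with arbitrarily small occupied volume, but the null energy condition is violated. That assumption therefore cannot simply be dropped.

\section{Curvature and interactions}

The real Universe is neither flat nor periodic, and dark energy may exchange energy and momentum with matter. We now show that these effects give small corrections when the scales are well separated, as is usually assumed in treatments of cosmological averaging. \cite{gw}

Take a coordinate cube of side $L$ in a curved spacetime, with averages and fractions referred to coordinate volume. Let $T^{\mu\nu}$ now denote the components in an orthonormal frame, again square integrable, and assume the null energy condition and $\rho\ge0$. Write the coordinate components as $T^{\mu\nu}-B^{\mu\nu}$ and their ordinary divergence as $J^\nu$, so that
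\begin{equation}
\partial_\mu T^{\mu\nu}=J^\nu+\partial_\mu B^{\mu\nu}.
\end{equation}
The vector $J$ contains the Christoffel terms and any nongravitational force. Divide the cube into equal subcubes of side $\ell$, and let $T_\ell$ be the field obtained by averaging $T$ over each of them. We assume that for some small $\kappa$
\begin{equation}
\label{kappa}
\langle|B|\rangle\le\kappa\bar\rho,\qquad L\langle|J|\rangle\le\kappa\bar\rho,\qquad \langle|T_\ell-\bar T|\rangle\le\kappa\bar\rho,\qquad \ell\le\kappa L .
\end{equation}
The first two conditions say that gravity and other forces are weak in the mean over the cell. The expansion of the Universe contributes to them an amount of order $L/L_H$. The last two say that the dark energy looks uniform when smoothed over the length $\ell$. No smallness or smoothness is required of the structure below $\ell$.

Under these conditions (\ref{main}) holds with $C\kappa^{1/3}\bar\rho^2$ subtracted from its right side, where $C$ depends only on $w$, $a/\bar\rho$ and $b/\bar\rho$. The derivations of section IV then give (\ref{A}), (\ref{B}) and (\ref{C}) with corrections of order $\kappa^{1/3}$ at fixed $w$, $\delta$ and $K$.

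To prove this set $L=\bar\rho=1$, and let $C$ denote various constants of the kind just described. We may take $\kappa$ as small as we like, since otherwise the claim follows by enlarging $C$. From (\ref{nec}) and $\rho\ge0$ we have $\langle|T|\rangle\le C$.

Let $\sigma=\kappa^{1/3}$. Choose a smooth function $0\le\chi\le1$ that vanishes near the boundary of the cube and equals one outside a layer of volume $C\sigma$, with $|\partial\chi|\le C/\sigma$ and $|\partial^2\chi|\le C/\sigma^2$. The field
\begin{equation}
T_*=\chi T+(1-\chi)\bar T
\end{equation}
extends periodically and has $S_*\ge0$. Its divergence is
\begin{equation}
\partial_\mu T_*^{\mu\nu}=H^\nu+\partial_\mu(\chi B^{\mu\nu}),\qquad H^\nu=\chi J^\nu+(T-\bar T-B)^{\mu\nu}\partial_\mu\chi .
\end{equation}

We shall use the following estimate twice. Let $\psi$ be a function with $|\psi|\le A_1$, whose oscillation on each subcube is at most $A_2$. Write $T-\bar T=(T_\ell-\bar T)+(T-T_\ell)$, and note that the second term has zero mean on each subcube. Then
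\begin{equation}
\label{osc}
|\langle(T-\bar T)\psi\rangle|\le\kappa A_1+CA_2 .
\end{equation}
With $\psi=\chi$ this shows that the averages of $T_*$ and $T$ differ by at most $C\kappa^{2/3}$.

Repeating the derivation of (\ref{ell}), we find $\rho_*=\tilde\rho+r_1+r_2$. Here $\tilde\rho$ has the same mean as $\rho_*$ and obeys $\Delta\tilde\rho=\partial_i\partial_jS_{*ij}$, while
\begin{equation}
r_1=\Delta^{-1}(\partial_tH^0-\partial_iH^i),\qquad r_2=\Delta^{-1}\big[\partial_t\partial_\mu(\chi B^{\mu0})-\partial_i\partial_\mu(\chi B^{\mu i})\big].
\end{equation}
The inverse Laplacian is taken to annihilate constants and to have zero mean.

By the Calder\'on--Zygmund theorem, the operators $\partial_\mu\partial_\nu\Delta^{-1}$ are bounded on every Lebesgue space with exponent strictly between 1 and $\infty$, and they are of weak type $(1,1)$. \cite{cz} The second property means that $|r_2|>z$ on a fraction at most $C\langle|B|\rangle/z$ of the cell. Thus $|r_2|\le\kappa^{1/2}$ outside a fraction $C\kappa^{1/2}$.

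To estimate $r_1$, let $\zeta$ be its sign. The first property, with exponent 12, and Morrey's inequality show that $\xi_\nu=\partial_\nu\Delta^{-1}\zeta$ is bounded and H\"older continuous with exponent $2/3$, with absolute constants. \cite{gt} Integration by parts gives
\begin{equation}
\langle|r_1|\rangle=\langle r_1\zeta\rangle=\langle H^i\xi_i-H^0\xi_0\rangle .
\end{equation}
The terms of $H$ that contain $J$ and $B$ contribute at most $C\kappa/\sigma$. For the remaining term we use (\ref{osc}) with $\psi=\xi_\nu\partial_\mu\chi$. Altogether
\begin{equation}
\langle|r_1|\rangle\le C\big(\kappa/\sigma+\kappa/\sigma^2+\kappa^{2/3}/\sigma\big)\le C\kappa^{1/3}.
\end{equation}

The proof of (\ref{main}) used only (\ref{ell}) and the positivity of $S$, so for small $\kappa$ it applies to the pair $(\tilde\rho,S_*)$. The function averaged in (\ref{main}) is bounded by $(b-a)^2/4$, and at fixed $s\ge0$ it has Lipschitz constant at most $b-a$ in $\rho$. Replacing $\tilde\rho$ by $\rho_*$ therefore changes its average by at most $C(\kappa^{1/3}+\kappa^{1/2})$. Replacing $T_*$ by $T$ changes it by at most $C\sigma$, and changes the right side of (\ref{main}) by at most $C\kappa^{2/3}$. This proves the claim.

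\section{Summary and further comments}

We have shown that the relation between the dark energy density and $\alpha_g$ extends from cosmological averages to small scales. If dark energy is conserved and obeys the null energy condition, then $1+w$ limits the volume in which it differs from a cosmological constant, the volume from which it is absent, and the energy it holds in clumps. The bounds (\ref{A}), (\ref{B}) and (\ref{C}) contain no length and no model parameter. Each improvement in the measurement of $w$ toward $-1$ thus tightens them on all smaller scales at once. A laboratory search that needs density contrasts of order one could expect to meet them, at a randomly chosen place and time, with probability at most of order $1+w$. \cite{amp}

The results have several limitations. We have not found the best coefficient in (\ref{A}), which lies between 3 and $9/2$. We have not evaluated the constant in section VI, so the figures (\ref{num}) refer to the limit of well separated scales and identify the fitted $w$ with $\bar p/\bar\rho$. The bounds concern fractions of spacetime, and do not exclude unusual behavior in a special small region such as the neighborhood of the Earth. They also do nothing to explain why $\alpha_g$ is so small.

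The main physical assumption is the null energy condition. Fits to the DESI data favor an evolving equation of state, with $w>-1$ today and $w<-1$ in the past. \cite{desi} A larger present value of $1+w$ would weaken the figures (\ref{num}), and a true violation of the null energy condition would put dark energy outside our hypotheses. Conversely, suppose that $w$ is found to be very close to $-1$ while dark energy is found to be lumpy throughout space on small scales. Then it must either violate the null energy condition or be subject to forces strong enough to violate (\ref{kappa}).

\begin{thebibliography}{99}

\bibitem{amp} R. J. Adler, H. Mueller and M. L. Perl, ``A terrestrial search for dark contents of the vacuum, such as dark energy, using atom interferometry,'' arXiv:1101.5626.

\bibitem{adler} R. J. Adler, ``Comment on the cosmological constant and a gravitational alpha,'' arXiv:1110.3358.

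\bibitem{models} D. F. Mota, D. J. Shaw and J. Silk, ``On the magnitude of dark energy voids and overdensities,'' arXiv:0709.2227; P. P. Avelino, L. M. G. Be\c{c}a and C. J. A. P. Martins, ``Clustering properties of dynamical dark energy models,'' arXiv:0802.0174; E. Sefusatti and F. Vernizzi, ``Cosmological structure formation with clustering quintessence,'' arXiv:1101.1026.

\bibitem{trivedi} O. Trivedi and A. Loeb, ``Is dark energy inhomogeneous?'' arXiv:2611.11094.

\bibitem{walls} M. Bucher and D. N. Spergel, Phys. Rev. D {\bf 60}, 043505 (1999); A. Friedland, H. Murayama and M. Perelstein, ``Domain walls as dark energy,'' arXiv:astro-ph/0205520.

\bibitem{schur} C. De Lellis and P. M. Topping, ``Almost-Schur lemma,'' Calc. Var. Partial Differential Equations {\bf 43}, 347 (2012).

\bibitem{dpr} G. De Philippis and F. Rindler, Ann. of Math. {\bf 184}, 1017 (2016).

\bibitem{gr} L. Gennaioli and F. Rindler, ``Concentration phenomena and the Vanishing Mass Conjecture,'' arXiv:2608.20899. They show that concentrations of divergence-free fields are superpositions of distributions whose mean values are singular matrices. A tensor that obeys the null energy condition and has $2\rho+3p<0$ is nonsingular, and this yields the threshold in the limit.

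\bibitem{bs} H. Br\'ezis and W. A. Strauss, J. Math. Soc. Japan {\bf 25}, 565 (1973).

\bibitem{oss} Y. Ouyang, D. Spector and C. B. Stockdale, ``A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on ${\bf R}^n$,'' arXiv:2608.18068.

\bibitem{bhv} R. Ba\~nuelos, M. Hormozi and A. Volberg, ``The Br\'ezis--Strauss decomposition and its applications,'' arXiv:2612.06870. The cancellation of mean squares at the end of our section III is of the kind used in their centered estimate.

\bibitem{burk} A. Guerra, ``Quasiconvexity of the Burkholder function on symmetric matrices,'' arXiv:2608.23388; A. Agazzi {\it et al.}, ``Sharp higher integrability theory, part I: the $L^p$-norm of the Beurling--Ahlfors transform,'' arXiv:2609.28311. The function was found independently by D. L. Burkholder and V. \v{S}ver\'ak; see the references in these papers.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983), Chap. 7, especially Lemma 7.7.

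\bibitem{tartar} L. Tartar, ``Estimations fines des coefficients homog\'en\'eis\'es,'' in {\it Ennio De Giorgi Colloquium}, edited by P. Kr\'ee (Pitman, Boston, 1985).

\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).

\bibitem{gw} S. R. Green and R. M. Wald, Phys. Rev. D {\bf 83}, 084020 (2011).

\bibitem{cz} A. P. Calder\'on and A. Zygmund, ``Singular integrals and periodic functions,'' Studia Math. {\bf 14}, 249 (1954); E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, Princeton, 1970), Chap. II.

\bibitem{desi} DESI Collaboration, ``DESI DR2 results II: measurements of baryon acoustic oscillations and cosmological constraints,'' arXiv:2503.14738.

\end{thebibliography}

\end{document}
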